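\documentclass[journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\Capacity}{\mathrm{Capacity}}
\newcommand{\Rate}{\mathrm{Rate}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\qed}{\hfill$\blacksquare$}
\allowdisplaybreaks

\title{Limits of Universal Secret Key Agreement from Correlated Source Outputs by Using Interactive Public Discussion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
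This paper determines when the secret key capacity can be attained without knowing the eavesdropper's channel. The public discussion may have any length and any number of rounds. We prove that a universally optimal protocol exists if and only if the mutual information of the two legitimate observations equals their G\'acs--K\"orner common information, in which case no discussion is needed. For every dependent pair with full support, we give two eavesdroppers for which universality costs exactly half of the capacity. With $k$ eavesdroppers the loss can approach a factor of $k$, which is the largest possible. Finally, under a nondegeneracy condition, we give a single-letter formula for the best rate of an interactive protocol that keeps the universal guarantee of one-way hash codes. Two hash values sent in one direction attain it.
\end{abstract}

\section{Introduction}

This paper asks whether the secret key capacity of correlated source outputs \cite{Mau93}\cite{AC93} can be attained universally. A sender, a receiver, and an eavesdropper observe $X^n$, $Y^n$, and $Z^n$. The legitimate parties can estimate $\mu_{XY}$ by disclosing a few samples. Nothing that they observe depends on the channel $\mu_{Z|XY}$, so they cannot estimate it.

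Muramatsu and Miyake \cite{MM}, following \cite{M06}, showed that this ignorance costs nothing at the rate $I(X;Y)-I(X;Z)$. The sender announces one hash value of $X^n$ and takes another as the key. Sparse matrices suffice, and only a bound on $H(X|Z)$ is needed. The secret key capacity can be larger than this rate. To reach it, the hash code is preceded by an interactive advantage distillation protocol \cite{Mau93}\cite{MYD}, which is designed for a known $\mu_{XYZ}$. We show that the dependence on $\mu_{Z|XY}$ cannot be removed, and we compute its cost.
\begin{enumerate}
\item A pair $(X,Y)$ has a protocol that is optimal against every eavesdropper if and only if $X$ and $Y$ are independent given their common part. For every other pair, two eavesdroppers rule out such a protocol (Theorem~\ref{thm:dichotomy}).
\item Let $\mu_{XY}$ have full support, and suppose that the eavesdropper reads nearly all the samples of one party. If the parties do not know which of them is tapped, the capacity is exactly halved (Theorem~\ref{thm:half}).
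\item For weakly correlated bits with noisy taps, we determine the limiting rate region for any number of eavesdroppers. There are $k$ eavesdroppers, each of which leaves almost all of $I(X;Y)$, against which no single protocol exceeds $I(X;Y)/k$ (Theorem~\ref{thm:interval}).
\item Under a nondegeneracy condition, a protocol that attains $I(X;Y)-I(X;Z)$ for every $Z$ is asymptotically one-way. The best rate of such protocols against a given $Z$ has a single-letter formula (Theorem~\ref{thm:conservative}).
\end{enumerate}

Secrecy against an uncertain eavesdropper is studied in \cite{LKPS} for wiretap channels and in \cite{TBS} for key agreement with one-way communication. Here the discussion is unrestricted. In this setting there is no general single-letter formula even for a known eavesdropper (see \cite{AG25}). The upper bounds of \cite{Mau93}\cite{AC93}\cite{MW99}\cite{GA10} concern one eavesdropper. Applied to each member of a family, they cannot go below the least individual capacity. To our knowledge, no earlier converse for interactive protocols does so.

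Our converses compare the behavior of one protocol against several eavesdroppers. They use the following known tools. The identity in Lemma~\ref{lem:identity} underlies the bounds of \cite{Mau93}\cite{AC93}, and decompositions of this kind are used in \cite{Tyagi}. Weakening an eavesdropper until $X$ and $Y$ become conditionally independent is the method of \cite{MW99}. Exchanging two observations one letter at a time comes from \cite{CK78}\cite{GA10}. The proof of Theorem~\ref{thm:dichotomy} uses the pinning argument of \cite{Mon08}\cite{RT12}. The code for Theorem~\ref{thm:interval} starts with the repetition step of \cite{Mau93}. Weakly correlated bits with a known eavesdropper are studied in \cite{JMR}.

\section{Definitions and Notations}

All random variables take finitely many values, and logarithms have base $2$. We write $U_a^b\equiv(U_a,\ldots,U_b)$ and $U^b\equiv U_1^b$. The indicator of a statement is $\chi(\cdot)$, and $U\markov V\markov W$ denotes a Markov chain.

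We fix a distribution $\mu_{XY}$ on $\X\times\Y$ with positive marginals. An \emph{eavesdropper} $Z$ is the output of a channel $\mu_{Z|XY}$, and $(X^n,Y^n,Z^n)$ consists of $n$ independent copies of $(X,Y,Z)$.

In a \emph{protocol} of block length $n$, the sender holds $\bX$, which consists of $X^n$ and private randomness. The receiver holds $\bY$, which consists of $Y^n$ and private randomness. The two private random variables are independent of each other and of everything else. The parties exchange public messages $C\equiv(C_1,\ldots,C_t)$, where $C_i$ is a function of $(\bX,C^{i-1})$ for odd $i$ and of $(\bY,C^{i-1})$ for even $i$. The number and the lengths of the messages may depend on $n$ in any way. Finally, the sender computes $M$ from $(\bX,C)$ and the receiver computes $M'$ from $(\bY,C)$, both in a set $\mathcal{M}$.

A sequence of protocols is \emph{reliable} if $\log|\mathcal{M}|=O(n)$ and $\Pr(M\neq M')\to0$. Fano's inequality then gives $H(M|M')+H(M'|M)=o(n)$. Its rate against $Z$ is
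\[
 \Rate(Z)\equiv\liminf_{n\to\infty}\frac{H(M|Z^n,C)}n.
\]

\begin{df}
The region $\R(Z_1,\ldots,Z_k)$ is the closure of the set of vectors $(R_1,\ldots,R_k)$ such that one reliable sequence satisfies $0\leq R_j\leq\Rate(Z_j)$ for all $j$. The \emph{universal secret key capacity} $\Capacity(Z_1,\ldots,Z_k)$ is the supremum of $\liminf_n H(M)/n$ over the reliable sequences that satisfy $I(M;Z_j^n,C)=o(n)$ for all $j$.
\end{df}

For $k=1$ this is the usual secret key capacity. Since the secrecy criterion is the weak one, our upper bounds also hold under stronger criteria.

Any protocol can be \emph{symmetrized}: the sender announces a uniformly random permutation, and the parties run the protocol on the permuted samples. This leaves every $\Rate(Z)$ unchanged. Afterwards, every entropy conditioned on $C$ is invariant under permutations of the sample indices.

\section{Hash Codes and Public Discussion}

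This section collects the tools used below. The first two lemmas are known. The maps in them can be sparse matrices when the alphabet is a finite field \cite{MM}.

\begin{lem}[\cite{SW}]
\label{lem:sw}
For a memoryless source $(U,V)$, there are maps $A$ with $2^{nH(U|V)+o(n)}$ values such that $U^n$ can be recovered from $(AU^n,V^n)$ with error probability tending to zero.
\end{lem}

We call the protocol with $C=AX^n$ and $M=X^n$ the \emph{forward hash code}. Since $H(M|Z^n,C)\geq nH(X|Z)-H(C)$, it satisfies
\begin{equation}
 \Rate(Z)\geq I(X;Y)-I(X;Z)\quad\text{for every eavesdropper } Z.
 \label{eq:guarantee}
\end{equation}
The \emph{backward hash code} exchanges the roles of $X$ and $Y$.

\begin{lem}[{\cite[Theorem 4]{MM}}, for finitely many sources]
\label{lem:hash}
Let $(U,V,W_j)$, $1\leq j\leq k$, be memoryless sources with the same distribution of $(U,V)$. If $0<R<\min_jH(U|W_j)-H(U|V)$, there is a reliable sequence of one-way protocols with $\liminf_nH(M)/n\geq R$ and $I(M;W_j^n,C)=o(n)$ for all $j$.
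\end{lem}

It follows that
\begin{equation}
 \Capacity(Z_1,\ldots,Z_k)=\max\{R:(R,\ldots,R)\in\R(Z_1,\ldots,Z_k)\}.
 \label{eq:diagonal}
\end{equation}
The inequality $\leq$ is immediate. For $\geq$, fix a protocol of large block length and apply Lemma~\ref{lem:hash} to independent runs of it, with $(U,V,W_j)=(M,M',(Z_j^n,C))$.

Running different protocols on disjoint sets of samples shows that $\R$ is convex. This time sharing gives
\begin{equation}
 \frac1k\min_j\Capacity(Z_j)\leq\Capacity(Z_1,\ldots,Z_k)\leq\min_j\Capacity(Z_j).
 \label{eq:trivial}
\end{equation}

Next, let $W$ be any random variable generated from $(X^n,Y^n)$ with fresh randomness. We define
\[
 \Loss(W)\equiv\sum_{i\text{ odd}}I(C_i;\bY|W,C^{i-1})+\sum_{i\text{ even}}I(C_i;\bX|W,C^{i-1})+I(\bX;\bY|W,C,M).
\]
The next two lemmas are standard. Their proofs are in the Appendix.

\begin{lem}
\label{lem:identity}
For every protocol there is $\theta\in[0,H(M|M')]$, depending on $W$, such that
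\begin{equation}
 H(M|W,C)=I(X^n;Y^n|W)-\Loss(W)+\theta.
 \label{eq:identity}
\end{equation}
In particular, a reliable sequence satisfies, uniformly in $W$,
\begin{equation}
 H(M|W,C)\leq I(X^n;Y^n|W)+o(n).
 \label{eq:cmi}
\end{equation}
\end{lem}

An \emph{auxiliary pair} is a pair $(U,V)$ jointly distributed with $(X,Y)\sim\mu_{XY}$. Eavesdroppers are always generated from $(X,Y)$ with fresh randomness, so that $UV\markov XY\markov Z$.

\begin{lem}
\label{lem:compact}
Fix eavesdroppers $Z_1,\ldots,Z_k$. For every sequence of auxiliary pairs $(U_n,V_n)$, there is an auxiliary pair $(U,V)$ such that, along a subsequence,
\[
 H(S|V_n)\to H(S|V),\qquad H(S|U_n,V_n)\to H(S|U,V)
\]
for every subtuple $S$ of $(X,Y,Z_1,\ldots,Z_k)$.
\end{lem}

\section{Sources with a Universally Optimal Protocol}
\label{sec:dichotomy}

A reliable sequence is \emph{universally optimal} if $\Rate(Z)=\Capacity(Z)$ for every eavesdropper $Z$. This section characterizes the pairs $(X,Y)$ that have one.

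Join $x$ and $y$ by an edge when $\mu_{XY}(x,y)>0$, and let $G$ be the connected component that contains $(X,Y)$. It is a function of $X$ and also a function of $Y$. Its entropy is the common information of \cite{GK}, and $I(X;Y|G)=I(X;Y)-H(G)$.

We use two eavesdroppers, which we call \emph{probes}. The probe $N_X\equiv(x',y',\sigma)$ consists of a uniformly random pair $(x',y')\in\X\times\Y$ and a sign $\sigma\in\{-1,1\}$. Given $(x',y')$ and $(X,Y)=(x,y)$, the sign has mean
\begin{equation}
 \chi(x=x')\left[\chi(y=y')-\mu_{Y|X}(y'|x')\right].
 \label{eq:probe}
\end{equation}
The average of (\ref{eq:probe}) over $y\sim\mu_{Y|X}(\cdot|x)$ is zero, so $N_X$ is independent of $X$. The probe $N_Y$ is defined by exchanging the roles of $X$ and $Y$, and it is independent of $Y$.

\begin{thm}
\label{thm:dichotomy}
A universally optimal sequence of protocols exists if and only if $I(X;Y|G)=0$. More precisely, the following hold.
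\begin{enumerate}
\item If $I(X;Y|G)=0$, then $\Capacity(Z)=H(G|Z)$ for every $Z$, and $M=G^n$ is universally optimal.
\item If $I(X;Y|G)>0$, then $Z_1\equiv(G,N_X)$ and $Z_2\equiv(G,N_Y)$ satisfy
\[
 \Capacity(Z_1,Z_2)<\Capacity(Z_1)=\Capacity(Z_2)=I(X;Y|G).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The second part also excludes a fixed-rate universal theorem at capacity. There is a rate $R$ such that no sequence of protocols of rate $R$ is secure against all $Z$ with $\Capacity(Z)>R$.
\end{rem}

\section{Key Agreement When the Tapped Party Is Unknown}

Theorem~\ref{thm:dichotomy} does not give the size of the loss. We now compute it exactly for two degraded eavesdroppers.

Let $Z_1$ be the output of an erasure channel with input $X$ and erasure probability $\e$. Let $Z_2$ be the output of the same channel with input $Y$. The backward hash code has rate at least $\e I(X;Y)$ against $Z_1$, and the forward hash code has rate at least $\e I(X;Y)$ against $Z_2$. The next theorem states that no interactive protocol improves on time sharing between them.

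\begin{thm}
\label{thm:half}
Assume that $\mu_{XY}$ has full support and that $0<\e\leq\min\mu_{XY}/\max\mu_{XY}$. Then
\[
 \R(Z_1,Z_2)=\{(R_1,R_2):R_1,R_2\geq0,\ R_1+R_2\leq\e I(X;Y)\}.
\]
In particular,
\[
 \Capacity(Z_1)=\Capacity(Z_2)=\e I(X;Y),\qquad\Capacity(Z_1,Z_2)=\frac{\e I(X;Y)}2.
\]
\end{thm}

\section{Key Agreement When the Strengths of the Taps Are Unknown}

In this section, $X$ and $Y$ are uniform on $\{-1,1\}$ and $E[XY]=\delta\in(0,1)$. For $u,v\in[0,1]$, let $\tX_u$ and $\tY_v$ be obtained by multiplying $X$ and $Y$ by independent random signs of means $u$ and $v$.

Fix open intervals $(s_j,t_j)$, $1\leq j\leq k$, with $0<s_j<t_j<1$ and with all $2k$ endpoints distinct. The $j$-th eavesdropper taps both parties:
\[
 Z_j\equiv(\tX_{u_j},\tY_{v_j}),\qquad u_j\equiv\delta^{t_j},\qquad v_j\equiv\delta^{1-s_j}.
\]
For an integer $l\geq1$, we use the following \emph{code of length $l$}.

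\paragraph*{\bf Sender's message}
The samples are split into blocks of length $l$. In each block, the sender announces $D_i\equiv X_1X_i$ for $1\leq i\leq l$.

\paragraph*{\bf Receiver's message}
In each block, the receiver computes $T\equiv\sum_{i=1}^lD_iY_i$. He conveys the sequence of these values by Lemma~\ref{lem:sw}, at rate $H(T|X_1)$ per block. Both parties output this sequence.

This code turns out to be nearly optimal against $Z_j$ when $l\approx\delta^{-2\nu}$ with $\nu\in(s_j,t_j)$. Let $\cP$ be the set of vectors $(r_1,\ldots,r_k)$ for which some probability measure $\pi$ on $(0,1)$ satisfies
\[
 0\leq r_j\leq\pi((s_j,t_j))\quad\text{for all }j.
\]
Let $\tau$ be the largest number of pairwise disjoint intervals in the family.

\begin{thm}
\label{thm:interval}
For every $\gamma\in(0,1)$ and all sufficiently small $\delta$,
\begin{equation}
 (1-\gamma)I(X;Y)\,\cP\subset\R(Z_1,\ldots,Z_k)\subset I(X;Y)\,\cP.
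 \label{eq:region}
\end{equation}
Consequently,
\begin{equation}
 \lim_{\delta\to0}\frac{\Capacity(Z_j)}{I(X;Y)}=1\quad\text{for all }j,
 \qquad
 \lim_{\delta\to0}\frac{\Capacity(Z_1,\ldots,Z_k)}{I(X;Y)}=\frac1\tau.
 \label{eq:tau}
\end{equation}
\end{thm}

\begin{rem}
With disjoint intervals we have $\tau=k$, so the factor $1/k$ in (\ref{eq:trivial}) cannot be improved for any $k$. Even for binary $X$ and $Y$, no fixed positive fraction of the capacity can be guaranteed universally.
\end{rem}

\section{Protocols That Keep the Guarantee of Hash Codes}

One might hope for less than universal optimality: a protocol that keeps the guarantee of the forward hash code against every eavesdropper, and gains from interaction against some of them. We call a reliable sequence \emph{conservative} if it satisfies (\ref{eq:guarantee}).

The following \emph{two-layer hash code} is specified by a channel $\mu_{V|X}$. The sender generates $V^n$ from $X^n$ through this channel. Using Lemma~\ref{lem:sw}, she announces a hash value of $V^n$ at rate $H(V|Y)$ and a hash value of $X^n$ at rate $H(X|V,Y)$. The receiver decodes $V^n$ and then $X^n$. The output is $M=(V^n,X^n)$.

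\begin{thm}
\label{thm:conservative}
Assume that the distributions $\mu_Y$ and $\mu_{Y|X}(\cdot|x)$, $x\in\X$, are all distinct. Then every conservative sequence satisfies
\begin{equation}
 I(M,C;Y^n|X^n)=o(n).
 \label{eq:oneway}
\end{equation}
For every eavesdropper $Z$, the largest $\Rate(Z)$ of a conservative sequence is
\begin{equation}
 \max_{V:\,V\markov X\markov YZ}\left[I(X;Y|V)-I(X;Z|V)\right],
 \label{eq:conservative}
\end{equation}
and a two-layer hash code attains it.
\end{thm}

\begin{rem}
The assumption holds for every dependent pair with binary $X$. By the usual support argument, $V$ needs at most $|\X|$ values. If the channel $\mu_{Y|X}$ is a degraded version of $\mu_{Z|X}$, then (\ref{eq:conservative}) is zero, although the secret key capacity can be positive \cite{Mau93}. Every protocol with a positive rate against such a $Z$ must therefore violate (\ref{eq:guarantee}) for some other eavesdropper.
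\end{rem}

\section{Proof of Theorems}

We write $\iota\equiv I(X;Y)$.

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

The proof needs the following lemma, whose proof is in the Appendix.

\begin{lem}
\label{lem:twoprobes}
If an auxiliary pair satisfies $H(G|V)=I(U;N_X|V)=I(U;N_Y|V)=0$, then $I(U;X,Y|V)=0$.
\end{lem}

Put $\iota_0\equiv I(X;Y|G)$. If $\iota_0=0$, then (\ref{eq:cmi}) gives
\[
 H(M|Z^n,C)\leq H(G^n|Z^n)+H(M|G^n,C)\leq nH(G|Z)+o(n).
\]
The choice $M=G^n$ attains this bound. With (\ref{eq:diagonal}), this proves the first part.

Assume that $\iota_0>0$. Since $I(X;Z_1)=I(Y;Z_2)=H(G)$, the forward and backward hash codes give $\Capacity(Z_j)\geq\iota_0$. The reverse inequality is (\ref{eq:cmi}) with $W=G^n$.

Suppose, for a contradiction, that $\Capacity(Z_1,Z_2)=\iota_0$. We will find an auxiliary pair for which one sample is informative about the key while neither probe is. Fix an integer $q\geq2$ and put $\eta\equiv q^{-q-2}$. Take a symmetrized reliable sequence whose rates against $Z_1$ and $Z_2$ exceed $\iota_0-\eta$. Define
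\[
 W_i\equiv(X_i,Y_i),\qquad V_r\equiv(C,G^n,W^r),\qquad L\equiv\log(|\X||\Y|),
\]
and let $N$ denote either probe. For large $n$ and all $0\leq r\leq s<n$, we have
\begin{align}
 H(M|V_s)&\leq(n-s)\iota_0+\eta n,
 \label{eq:up}\\
 H(M|V_r,N_{r+1}^s)&\geq n(\iota_0-\eta)-rL.
 \label{eq:low}
\end{align}
Here (\ref{eq:up}) follows from (\ref{eq:cmi}). Inequality (\ref{eq:low}) follows from the assumed rates, because $H(W^r)\leq rL$.

Let $r<s$. By the chain rule and symmetry, these bounds imply
\begin{align}
 \sum_{a=r}^{s-1}I(M;W_n|V_a)
 &=H(M|V_r)-H(M|V_s)\geq s\iota_0-rL-2\eta n,
 \label{eq:sumW}\\
 \sum_{a=r}^{s-1}I(M;N_n|V_r,N_{r+1}^a)
 &=H(M|V_r)-H(M|V_r,N_{r+1}^s)\leq rL+2\eta n.
 \label{eq:sumN}
\end{align}
The terms of these sums have different conditioning variables. To compare them, define
\[
 e(r)\equiv H(W_n|V_r)+H(W_n|V_r,M),\qquad\Delta\equiv e(r)-e(s).
\]
Both terms of $e(r)$ are nonincreasing in $r$, and $0\leq e(r)\leq2L$. For $r\leq a<s$, we have
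\[
 I(M;W_n|V_a)\leq H(W_n|V_r)-H(W_n|V_s,M)\leq I(M;W_n|V_r)+\Delta
\]
and
\begin{align*}
 I(M;N_n|V_r)
 &\leq I(M;N_n|V_r,N_{r+1}^a)+I(N_{r+1}^a;N_n|V_r)\\
 &\leq I(M;N_n|V_r,N_{r+1}^a)+I(W_{r+1}^s;W_n|V_r)\\
 &\leq I(M;N_n|V_r,N_{r+1}^a)+\Delta,
\end{align*}
where the second step is data processing. Substituting into (\ref{eq:sumW}) and (\ref{eq:sumN}) gives
\begin{equation}
 I(M;W_n|V_r)\geq\iota_0-\xi,\qquad I(M;N_n|V_r)\leq\xi,
 \qquad\text{where }\xi\equiv\frac{rL+2\eta n}{s-r}+\Delta.
 \label{eq:xi}
\end{equation}

Put $r_j\equiv\lfloor nq^{-j}\rfloor$ for $1\leq j\leq q+1$. Some $j\leq q$ satisfies $e(r_{j+1})-e(r_j)\leq2L/q$. Choose $r=r_{j+1}$ and $s=r_j$. This choice is the same for both probes. As $n\to\infty$,
\[
 \xi\leq\frac L{q-1}+\frac{2\eta q^{q+1}}{q-1}+\frac{2L}q+o(1).
\]
So for each $q$ we can choose $n$ such that the auxiliary pair $(M,V_r)$, taken with the sample $W_n$, satisfies (\ref{eq:xi}) with $\xi=O(1/q)$.

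Let $q\to\infty$ and apply Lemma~\ref{lem:compact} with the eavesdroppers $G$, $N_X$, and $N_Y$. The limiting pair satisfies the assumptions of Lemma~\ref{lem:twoprobes}, but it has $I(U;X,Y|V)\geq\iota_0>0$. This contradiction proves the second part. By (\ref{eq:diagonal}), no universally optimal sequence exists.
\qed

\subsection{Proof of Theorem~\ref{thm:half}}

Time sharing between the two hash codes achieves the stated region. We prove the converse.

Each rate depends only on the corresponding eavesdropper, so we may couple the two erasure patterns as we like. Let them be equal. If $\mathcal{T}$ is the set of unerased positions, then
\[
 Z_1^n=(\mathcal{T},X_{\mathcal{T}}),\qquad Z_2^n=(\mathcal{T},Y_{\mathcal{T}}).
\]
Put $W\equiv(\mathcal{T},X_{\mathcal{T}},Y_{\mathcal{T}})$. We have
\begin{equation}
 I(X^n;Y^n|Z_1^n)=I(X^n;Y^n|Z_2^n)=I(X^n;Y^n|W)=n\e\iota.
 \label{eq:same}
\end{equation}
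Given $\mathcal{T}$, the variable $Y_{\mathcal{T}}$ is a function of $\bY$, and $X_{\mathcal{T}}$ is a function of $\bX$. The chain rule therefore gives
\begin{align*}
 I(C_i;\bY|W,C^{i-1})&\leq I(C_i;\bY|Z_1^n,C^{i-1}),\\
 I(C_i;\bX|W,C^{i-1})&\leq I(C_i;\bX|Z_2^n,C^{i-1}),\\
 I(\bX;\bY|W,C,M)&\leq I(\bX;\bY|Z_1^n,C,M).
\end{align*}
Use the first inequality for odd $i$ and the second for even $i$. Since all terms of $\Loss$ are nonnegative, we obtain
\[
 \Loss(W)\leq\Loss(Z_1^n)+\Loss(Z_2^n).
\]
By (\ref{eq:identity}) and (\ref{eq:same}), this implies
\begin{equation}
 H(M|Z_1^n,C)+H(M|Z_2^n,C)\leq n\e\iota+H(M|W,C)+o(n).
 \label{eq:sum}
\end{equation}

It remains to bound $H(M|W,C)$, which we do as in \cite{MW99}. Erase further letters of $W$ independently, so that the total erasure probability of $(x,y)$ is $\min\mu_{XY}/\mu_{XY}(x,y)$. This is possible because that ratio lies in $[\e,1]$. Call the result $J^n$.

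Given that $J$ is an erasure, $(X,Y)$ is uniform on $\X\times\Y$. Otherwise $(X,Y)$ is determined by $J$. Thus $I(X;Y|J)=0$. Data processing and (\ref{eq:cmi}) give $H(M|W,C)\leq H(M|J^n,C)=o(n)$. Now (\ref{eq:sum}) yields $\Rate(Z_1)+\Rate(Z_2)\leq\e\iota$, and the capacities follow from (\ref{eq:diagonal}).
\qed

\subsection{Proof of Theorem~\ref{thm:interval}}

The proof needs two lemmas, whose proofs are in the Appendix.

\begin{lem}
\label{lem:repetition}
Against $(\tX_u,\tY_v)$, the code of length $l$ has rate at least
\[
 \iota\left[1-l\delta^2-lu^2-v^2\right]-\frac{v^2\log(l+1)}l.
\]
\end{lem}

\begin{lem}
\label{lem:decouple}
If $uv\geq4\delta$, then a channel with input $(\tX_u,\tY_v)$ has an output $J$ with $I(X;Y|J)=0$.
\end{lem}

The $2k$ endpoints delimit $2k-1$ consecutive gaps. In the definition of $\cP$, we may assume that $\pi$ is supported on the midpoints of these gaps. Indeed, each point can be moved to a midpoint without leaving any interval that contains it. In particular, $\cP$ is closed.

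First, we prove the left inclusion in (\ref{eq:region}). For each midpoint $\nu$, apply the code of length $l=\lceil\delta^{-2\nu}\rceil$ to a fraction $\pi(\{\nu\})$ of the samples. Suppose that $s_j<\nu<t_j$. Then $l\delta^2$, $lu_j^2$, and $v_j^2$ tend to zero with $\delta$. Pinsker's inequality gives $\iota\geq\delta^2/2$, so
\[
 \frac{v_j^2\log(l+1)}{l\iota}\leq2\delta^{2(\nu-s_j)}\log(l+1)\to0.
\]
By Lemma~\ref{lem:repetition}, this code has rate at least $(1-\gamma)\iota$ against $Z_j$ for small $\delta$. The other codes contribute nonnegative rates. Hence $\Rate(Z_j)\geq(1-\gamma)\iota\,\pi((s_j,t_j))$.

Next, we prove the right inclusion. For a reliable sequence, define
\[
 \phi(u)\equiv I(\tX_u^n;\bY|C).
\]
By data processing, $\phi$ is nondecreasing and $0\leq\phi\leq I(\bX;\bY|C)$. The last quantity is at most $n\iota$ by (\ref{eq:chain}) in the Appendix.

Let $u\leq u'\leq1$ and $u'v\geq4\delta$. Generate $\tX_u$ from $\tX_{u'}$ by multiplying by a fresh sign. Lemma~\ref{lem:decouple} and (\ref{eq:cmi}) give $H(M|\tX_{u'}^n,\tY_v^n,C)=o(n)$. Therefore,
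\begin{align}
 H(M|\tX_u^n,\tY_v^n,C)
 &\leq I(M;\tX_{u'}^n|\tX_u^n,\tY_v^n,C)+o(n)\notag\\
 &\leq I(\bY,\tY_v^n;\tX_{u'}^n|\tX_u^n,C)+o(n)\notag\\
 &=I(\bY;\tX_{u'}^n|\tX_u^n,C)+o(n)\notag\\
 &=\phi(u')-\phi(u)+o(n).
 \label{eq:window}
\end{align}
The second step uses $H(M|\bY,C)=o(n)$. The last two steps hold because $\tY_v^n$ and $\tX_u^n$ are obtained from $Y^n$ and $\tX_{u'}^n$ with fresh noise.

Fix $\kappa>0$ smaller than every endpoint and every gap length, and let $\delta^\kappa\leq1/4$. Then (\ref{eq:window}) applies to $Z_j$ with $u'=\delta^{s_j-\kappa}$. Pass to a subsequence along which $\phi(\delta^a)/(n\iota)$ converges at each of the $2k$ points $a\in\{s_j-\kappa,t_j\}$, and call the limit $\psi(a)$. The function $\psi$ is nonincreasing, has values in $[0,1]$, and satisfies
\[
 \Rate(Z_j)\leq\iota\,[\psi(s_j-\kappa)-\psi(t_j)].
\]
These $2k$ points are in the same order as the original endpoints. Give the midpoint of each original gap a mass equal to the decrease of $\psi$ across the corresponding new gap. The total mass is at most one, and we place the remainder anywhere. The resulting $\pi$ satisfies $\Rate(Z_j)\leq\iota\,\pi((s_j,t_j))$, which proves (\ref{eq:region}).

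Finally, we show that $\max_\pi\min_j\pi((s_j,t_j))=1/\tau$. The $\tau$ disjoint intervals give the upper bound. For the lower bound, choose the interval with the least right endpoint, select a point just to the left of that endpoint, discard all intervals containing the point, and repeat. The chosen intervals are disjoint, so at most $\tau$ points are selected. The uniform measure on them gives every interval mass at least $1/\tau$. Now (\ref{eq:diagonal}) gives the second limit in (\ref{eq:tau}). The first is its case $k=1$.
\qed

\subsection{Proof of Theorem~\ref{thm:conservative}}

The proof needs the following lemma, whose proof is in the Appendix.

\begin{lem}
\label{lem:oneprobe}
Assume that $\mu_{Y|X}(\cdot|x)\neq\mu_Y$ for all $x$. If an auxiliary pair satisfies $I(U;N_X|V)=0$ and $I(U;Y|V)\geq\iota$, then $I(U,V;Y|X)=0$.
\end{lem}

First, we prove achievability. For every $Z$, the two-layer hash code satisfies
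\[
 \Rate(Z)\geq H(V,X|Z)-H(V,X|Y)=H(X|Z)-H(X|Y),
\]
so it is conservative. The first hash value is a function of $V^n$. Conditioning on $V^n$ therefore gives
\[
 \Rate(Z)\geq H(X|V,Z)-H(X|V,Y)=I(X;Y|V)-I(X;Z|V).
\]

Next, we prove (\ref{eq:oneway}). Symmetrization does not change its left-hand side, so we take a symmetrized conservative sequence. Put $N\equiv N_X$. For $a,b\geq0$ with $a+b\leq n$, define
\[
 f(a,b)\equiv H(M|C,Y^a,N_{a+1}^{a+b}).
\]
We claim that, uniformly in $a$ and $b$,
\begin{equation}
 f(a,b)=(n-a)\iota+o(n).
 \label{eq:flat}
\end{equation}
The upper bound follows from $f(a,b)\leq f(a,0)$ and (\ref{eq:cmi}).

For the lower bound, consider the eavesdropper who sees $Y$ with probability $p$, sees $N$ otherwise, and knows which case occurs. Her mutual information with $X$ is $p\iota$. By (\ref{eq:guarantee}) and symmetry,
\[
 E[f(B,n-B)]\geq n(1-p)\iota-o(n),
\]
where $B$ is binomial with parameters $n$ and $p$. The function $a\mapsto f(a,n-a)$ is Lipschitz with a constant that depends only on the alphabets, and $E|B-pn|\leq\sqrt n$. Applying this on a finite grid of values of $p$, and then refining the grid, gives $f(a,n-a)\geq(n-a)\iota-o(n)$ uniformly in $a$. Since $f(a,b)\geq f(a,n-a)$, the claim follows.

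Choose $(a,b)$ uniformly from the $n(n+1)/2$ pairs with $a+b\leq n-1$, independently of everything else. Put $V\equiv(a,b,C,Y^a,N_{a+1}^{a+b})$. By symmetry,
\begin{align*}
 I(M;N_n|V)&=E[f(a,b)-f(a,b+1)],\\
 I(M;Y_n|V)&=E[f(a,b)-f(a+1,b)].
\end{align*}
The first average telescopes in $b$ and the second in $a$. By (\ref{eq:flat}), they tend to $0$ and $\iota$, respectively. Applying Lemmas~\ref{lem:compact} and~\ref{lem:oneprobe} to an arbitrary subsequence shows that $I(M,V;Y_n|X_n)\to0$.

Define $d(a)\equiv I(M,C,Y^a;Y_n|X_n)\in[0,\log|\Y|]$. We have $E[d(a)]\leq I(M,V;Y_n|X_n)\to0$. For fixed $\gamma>0$, each value $a\leq(1-\gamma)n$ has probability at least $\gamma/n$. It follows that $\sum_{a=0}^{n-1}d(a)=o(n)$. Hence
\begin{equation}
 H(Y^n|M,C)=\sum_{a=0}^{n-1}H(Y_n|M,C,Y^a)\geq\sum_{a=0}^{n-1}[H(Y|X)-d(a)]=nH(Y|X)-o(n).
 \label{eq:HY}
\end{equation}
Also, (\ref{eq:identity}) with constant $W$ and (\ref{eq:flat}) with $a=b=0$ show that $\Loss(W)=o(n)$. In particular,
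\begin{equation}
 I(X^n;Y^n|M,C)=o(n).
 \label{eq:residual}
\end{equation}
Subtracting (\ref{eq:residual}) from (\ref{eq:HY}) gives $H(Y^n|X^n,M,C)\geq nH(Y|X)-o(n)$, which is (\ref{eq:oneway}).

Finally, we bound $\Rate(Z)$. Fix $\gamma\in(0,1)$ and put $m\equiv\lfloor(1-\gamma)n\rfloor$. For $i\leq m$, let $V_i\equiv(C,Y^{i-1},Z_{i+1}^m)$. Replacing $Z_i$ by $Y_i$ one letter at a time and using (\ref{eq:cmi}), we obtain
\begin{align}
 H(M|Z^n,C)&\leq H(M|Z^m,C)\notag\\
 &=H(M|Y^m,C)+\sum_{i=1}^m[I(M;Y_i|V_i)-I(M;Z_i|V_i)]\notag\\
 &\leq(n-m)\iota+m[I(U;Y|V)-I(U;Z|V)]+o(n).
 \label{eq:single}
\end{align}
In the last line, $Q$ is uniform on $\{1,\ldots,m\}$, the sample is $(X_Q,Y_Q,Z_Q)$, and the auxiliary pair is now $(U,V)\equiv(M,(Q,V_Q))$.

This pair has two properties. To obtain the first, note that
\[
 g(a)\equiv I(M,C;Y_n|X^n,Y^a)=H(Y|X)-H(Y_n|X^n,Y^a,M,C)
\]
is nonnegative and nondecreasing in $a$. Its sum over $0\leq a<n$ is $I(M,C;Y^n|X^n)$. The variable $Z_{i+1}^m$ is generated from $(X_{i+1}^m,Y_{i+1}^m)$. Data processing, symmetry, and (\ref{eq:oneway}) therefore give
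\[
 I(U,V;Y|X)\leq g(m-1)\leq\frac{I(M,C;Y^n|X^n)}{n-m+1}\to0.
\]
The second property follows from (\ref{eq:residual}):
\[
 H(Y|U,V)\leq\frac{H(Y^m|M,C)}m\leq H(Y|X)+\frac{I(X^n;Y^m|M,C)}m\to H(Y|X).
\]

By Lemma~\ref{lem:compact}, a limiting pair satisfies $UV\markov X\markov YZ$ and $I(X;Y|U,V)=0$. Thus all values of $x$ that occur with a given $(u,v)$ have the same distribution $\mu_{Y|X}(\cdot|x)$. These distributions are distinct, so $X$ is a function of $(U,V)$. It follows that
\[
 I(U;Y|V)-I(U;Z|V)=I(X;Y|V)-I(X;Z|V).
\]
Dividing (\ref{eq:single}) by $n$, passing to the limit, and letting $\gamma\to0$ proves that $\Rate(Z)$ is at most (\ref{eq:conservative}).
\qed

\section{Conclusion}

The secret key capacity is universally attainable exactly for the pairs that need no public discussion. In the two models where we computed the loss, the best response to an unknown eavesdropper is time sharing, exactly in one model and asymptotically in the other. For nondegenerate pairs, the universal guarantee of one-way hash codes cannot be combined with any gain from interaction.

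We have not found a formula for $\R(Z_1,\ldots,Z_k)$ for arbitrary eavesdroppers. Its case $k=1$ is the general secret key capacity problem. Theorem~\ref{thm:dichotomy} gives a strict gap without determining its size. The unbounded loss in Theorem~\ref{thm:interval} requires $\delta\to0$, and we do not know whether the loss can be unbounded for one fixed pair $(X,Y)$.

\appendix

\subsection{Proof of Lemma~\ref{lem:identity}}

For odd $i$, the message $C_i$ is a function of $(\bX,C^{i-1})$, so
\begin{equation}
 I(\bX;\bY|W,C^{i-1})=I(C_i;\bY|W,C^{i-1})+I(\bX;\bY|W,C^i).
 \label{eq:chain}
\end{equation}
For even $i$, the same identity holds with $\bX$ and $\bY$ exchanged. Since $M$ is a function of $(\bX,C)$, we also have
\[
 I(\bX;\bY|W,C)=H(M|W,C)-H(M|\bY,W,C)+I(\bX;\bY|W,C,M).
\]
Add these identities and use $I(\bX;\bY|W)=I(X^n;Y^n|W)$. This gives (\ref{eq:identity}) with $\theta=H(M|\bY,W,C)\leq H(M|M')$.
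\qed

\subsection{Proof of Lemma~\ref{lem:compact}}

For an auxiliary pair, let $p_{uv}$ and $p_v$ be the conditional distributions of $(X,Y)$ given $(u,v)$ and given $v$.

For each $v$, consider the vectors consisting of $p_{uv}$ and the entropies $H(S|U=u,V=v)$ for all $S$. Their dimension depends only on $k$ and $|\X||\Y|$. By Carath\'eodory's theorem, their average over $u$ is a convex combination of a bounded number of them. Next, apply the same theorem to the vectors consisting of $p_v$, the entropies $H(S|V=v)$, and the entropies $H(S|U,V=v)$.

After relabeling, we obtain an auxiliary pair on fixed alphabets with the same values of $H(S|V)$ and $H(S|U,V)$. The joint distributions on these alphabets form a compact set, on which the entropies are continuous.
\qed

\subsection{Proof of Lemma~\ref{lem:twoprobes}}

Take $(u,v)$ of positive probability. Put $h\equiv p_{uv}-p_v$, and let $h_X$ and $h_Y$ be its marginals. If $I(U;N_X|V)=0$, then (\ref{eq:probe}) has the same average under $p_{uv}$ and $p_v$ for every $(x',y')$. This means that
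\begin{equation}
 h(x,y)=h_X(x)\mu_{Y|X}(y|x)\quad\text{for all }x,y.
 \label{eq:kernel}
\end{equation}
In the same way, $I(U;N_Y|V)=0$ gives $h(x,y)=h_Y(y)\mu_{X|Y}(x|y)$. On every edge of the support graph, we therefore have
\[
 \frac{h_X(x)}{\mu_X(x)}=\frac{h(x,y)}{\mu_{XY}(x,y)}=\frac{h_Y(y)}{\mu_Y(y)}.
\]
So $h$ is a constant multiple of $\mu_{XY}$ on each component. Since $H(G|V)=0$, the distributions $p_{uv}$ and $p_v$ are concentrated on the same component. Hence $h$ has total mass zero on each component, and $h=0$.
\qed

\subsection{Proof of Lemma~\ref{lem:repetition}}

We use the strong data processing inequality for the binary symmetric channel \cite{AG76}. If $B\in\{-1,1\}$, and $\sigma$ is a sign of mean $w$ independent of $(B,U,V)$, then
\begin{equation}
 I(U;\sigma B|V)\leq w^2I(U;B|V).
 \label{eq:sdpi}
\end{equation}

In one block, put $S\equiv X_1$ and $F_i\equiv D_iY_i$. Let $P_i$ and $Q_i$ be the $i$-th letters of $\tX_u^l$ and $\tY_v^l$, multiplied by $D_i$. Then $F_i$ and $P_i$ are $S$ multiplied by signs of means $\delta$ and $u$, and $Q_i$ is $F_i$ multiplied by a sign of mean $v$. All these signs, $S$, and $D^l$ are independent. Also, $T=\sum_iF_i$ is a sufficient statistic of $F^l$ for $S$. As in (\ref{eq:guarantee}), the rate per block is at least
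\[
 I(S;F^l)-I(T;Q^l)-I(T;P^l|Q^l).
\]

The $F_i$ are independent given $S$, so $I(S;F^l)\leq l\iota$. By (\ref{eq:sdpi}),
\[
 I(S;F^l)=\sum_{i=1}^l[\iota-I(F^{i-1};F_i)]\geq l\iota-\delta^2\sum_{i=1}^lI(F^{i-1};S)\geq l\iota(1-l\delta^2).
\]
Using $Q^l\markov F^l\markov S\markov P^l$ and (\ref{eq:sdpi}), we have
\[
 I(T;P^l|Q^l)\leq I(F^l;P^l)\leq u^2\sum_{i=1}^lI(F^l;S|P^{i-1})\leq l^2u^2\iota.
\]
Finally, $I(T;Q^l)\leq I(S;Q^l)+I(T;Q^l|S)$. The first term is at most $\sum_iI(S;Q_i)\leq lv^2\iota$. The second satisfies
\begin{align*}
 I(T;Q^l|S)&\leq v^2\sum_{i=1}^lI(T;F_i|Q^{i-1},S)\\
 &\leq v^2\sum_{i=1}^lI(T;F_i|F^{i-1},S)=v^2H(T|S)\leq v^2\log(l+1).
\end{align*}
The second inequality holds because $Q^{i-1}$ is a noisy version of $F^{i-1}$, and both are independent of $F_i$ given $S$. Combining the bounds and dividing by $l$ proves the lemma.
\qed

\subsection{Proof of Lemma~\ref{lem:decouple}}

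For $\lambda\in[0,1]$, let $J$ be a sign with conditional mean $\lambda(\tX_u+\tY_v)/2$. Put $\alpha\equiv\lambda u/2$ and $\beta\equiv\lambda v/2$. Then
\[
 \Pr(X=x,Y=y,J=j)=\tfrac18(1+\delta xy)(1+j\alpha x+j\beta y).
\]
For either value of $j$, the determinant of this $2\times2$ matrix, multiplied by $64$, is
\[
 (1+\delta)^2[1-(\alpha+\beta)^2]-(1-\delta)^2[1-(\alpha-\beta)^2]
 =4\delta[1-(\alpha-\beta)^2]-4\alpha\beta(1+\delta)^2.
\]
This is positive at $\lambda=0$ and at most $4\delta-uv\leq0$ at $\lambda=1$. So it vanishes for some $\lambda$, and then $X$ and $Y$ are independent given $J$.
\qed

\subsection{Proof of Lemma~\ref{lem:oneprobe}}

We consider only values $(u,v)$ of positive probability. Fix $v$ and $x$. By (\ref{eq:kernel}), the rows $p_{uv}(x,\cdot)$ for different $u$ differ by multiples of $\mu_{Y|X}(\cdot|x)$. Let $q_v(x,\cdot)$ be the row of least total mass. Then
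\[
 p_{uv}(x,y)=q_v(x,y)+c_{uv}(x)\mu_{Y|X}(y|x),\qquad q_v\geq0,\quad c_{uv}\geq0.
\]
Introduce a variable $\Theta\in\{0,1\}$ such that the two terms are the conditional probabilities of $(x,y,\Theta=0)$ and $(x,y,\Theta=1)$ given $(u,v)$. It has the following properties.
\begin{enumerate}
\item Given $V$, the variable $\Theta$ is independent of $U$.
\item Given $V$ and $\Theta=0$, the pair $(X,Y)$ is independent of $U$.
\item Given $\Theta=1$, we have $UV\markov X\markov Y$, with channel $\mu_{Y|X}$.
\end{enumerate}
Since the unconditional channel is also $\mu_{Y|X}$, the third property implies $\Theta\markov X\markov Y$. Therefore,
\begin{align*}
 \iota\leq I(U;Y|V)&\leq I(U;Y|V,\Theta)\\
 &=\Pr(\Theta=1)I(U;Y|V,\Theta=1)\\
 &\leq\Pr(\Theta=1)I(X;Y|\Theta=1)\\
 &=\iota-I(\Theta;Y)-\Pr(\Theta=0)I(X;Y|\Theta=0).
\end{align*}
Both subtracted terms must vanish. If $\Pr(\Theta=0)>0$, then every $x$ that occurs with $\Theta=0$ satisfies
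\[
 \mu_{Y|X}(\cdot|x)=\Pr(Y=\cdot\,|\,\Theta=0)=\mu_Y,
\]
contrary to the assumption. Hence $\Theta=1$ with probability one, and the third property proves the lemma.
\qed

\begin{thebibliography}{99}
\bibitem{AG25} H.~Abin and A.~Gohari, ``On the source model key agreement problem,'' arXiv:2502.00294.
\bibitem{AC93} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography---Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, pp.~1121--1132, 1993.
\bibitem{AG76} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, no.~6, pp.~925--939, 1976.
\bibitem{CK78} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.
\bibitem{GK} P.~G\'acs and J.~K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol.~2, no.~2, pp.~149--162, 1973.
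\bibitem{GA10} A.~A.~Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals---Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, pp.~3973--3996, 2010.
\bibitem{JMR} D.~Jost, U.~Maurer, and J.~L.~Ribeiro, ``Information-theoretic secret-key agreement: The asymptotically tight relation between the secret-key rate and the channel quality ratio,'' \emph{Proc. Theory of Cryptography Conference}, 2018.
\bibitem{LKPS} Y.~Liang, G.~Kramer, H.~V.~Poor, and S.~Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{Mau93} U.~M.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~733--742, 1993.
\bibitem{MW99} U.~M.~Maurer and S.~Wolf, ``Unconditionally secure key agreement and the intrinsic conditional information,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, pp.~499--514, 1999.
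\bibitem{Mon08} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.
\bibitem{M06} J.~Muramatsu, ``Secret key agreement from correlated source outputs using low density parity check matrices,'' \emph{IEICE Trans. Fundamentals}, vol.~E89-A, no.~7, 2006.
\bibitem{MM} J.~Muramatsu and S.~Miyake, ``Construction of codes for wiretap channel and secret key agreement from correlated source outputs by using sparse matrices,'' arXiv:0903.4014.
\bibitem{MYD} J.~Muramatsu, K.~Yoshimura, and P.~Davis, ``Secret key capacity and advantage distillation capacity,'' \emph{IEICE Trans. Fundamentals}, vol.~E89-A, no.~10, 2006.
\bibitem{RT12} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.
\bibitem{SW} D.~Slepian and J.~K.~Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.
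\bibitem{TBS} N.~Tavangaran, H.~Boche, and R.~F.~Schaefer, ``Secret-key generation using compound sources and one-way public communication,'' arXiv:1601.07513.
\bibitem{Tyagi} H.~Tyagi, ``Common information and secret key capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013; arXiv:1304.2444.
\end{thebibliography}

\end{document}
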